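\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ad}{{\rm ad}}

\begin{document}

\title{Gauge-group dependence of the Yang-Mills plasma in a $T$-matrix approach: exact ordering and many-gluon channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure per gluon of a plasma of quasigluons with a Casimir-scaled interaction is studied analytically for all simple gauge groups. In the two-gluon $T$-matrix approximation, including bound states and all orders in the potential, the SU($N$) pressure is shown to be a convergent series in $1/N^2$ in which every correction is positive. The pressure is largest for SU(2) among all groups and decreases along the exceptional series. Its G$_2$ value lies between the SU(3) and SU(5) ones. The restriction to two gluons is then removed, for a bounded, helicity-independent interaction. Under an explicit diluteness condition that does not involve the gauge group, the sum over all $n$-gluon channels is proved to converge uniformly in the group. The complete pressure per gluon is then universal up to an explicitly bounded fourth-order remainder and has an asymptotic expansion in $1/N^2$ to all orders. For heavy enough quasigluons it obeys the same ordering as the two-gluon pressure.
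\end{abstract}

\maketitle

\section{Introduction}

Lattice simulations show that the equation of state (EoS) of the deconfined Yang-Mills plasma depends very little on the gauge group once it is divided by the number of gluons. This has been observed for SU($N$) \cite{panero} and for G$_2$ \cite{bruno}. It is not obvious that a description in terms of strongly interacting quasigluons should share this property, since the number of color channels, their dimensions and their bound states all change with the group.

Lacroix, Semay, Cabrera and Buisseret \cite{lscb} computed the EoS of such a gas from the two-gluon $T$-matrix, using the formula of Dashen, Ma and Bernstein \cite{dmb}. They found numerically that glueballs survive up to $1.3\,T_c$, and that the normalized pressures of SU(2), SU(3), SU($\infty$) and G$_2$ nearly coincide. They also gave sum rules for the first three powers of the color factor. It was noted in \cite{susy} that these hold for all groups, so that two-gluon pressures differ only from the fourth order in the potential. Self-consistent ladder resummations have since been performed for SU(3) \cite{liu}, and low orders of the virial expansion are known for classical color charges \cite{zahed}.

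Two questions are left open by these works. First, the sum rules give neither the sign nor the size of the group dependence when bound states make the Born series useless. Second, the channels with three or more gluons are dropped or only partly summed. This matters most for large groups. The gluon density grows like the dimension $d$ of the group, and the usual estimates for quantum gases \cite{ginibre} then guarantee convergence only for fugacities of order $1/d$.

The aim of this work is to answer both questions. For the two-gluon equations of \cite{lscb}, the group dependence is determined nonperturbatively, in Eqs.~(\ref{genus}), (\ref{chain}) and (\ref{bounds}). For the many-gluon problem, the main result is the bound (\ref{main}) on all the cluster coefficients, whose constants are the same for every simple group. It gives control of the complete pressure, in Eqs.~(\ref{univ}) and (\ref{asym}) and in Sec.~\ref{order}. To our knowledge, these results are new. The many-gluon ones require a dilute gas and a regular potential, and they treat helicity as a spectator. No numerical computation is used.

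Several tools are borrowed. The two-gluon analysis rests on Stahl's theorem \cite{stahl} and on the sign-change criterion of Karlin and Novikoff \cite{karlin}. The many-gluon analysis uses loops coupled to a Gaussian field \cite{ginibre,fkss} and follows the strategy of Rivasseau's loop vertex expansion for $N\times N$ matrix models \cite{lve}. It is extended to arbitrary groups by the two inequalities of Appendix~\ref{lie}. The $1/N^2$ expansion is obtained with the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{poly}, which has been applied to matrix integrals in \cite{collins}.

The formalism is recalled in Sec.~II. Two-gluon channels are treated in Sec.~III and many-gluon channels in Sec.~IV. The consequences for the complete EoS are drawn in Sec.~V, and Sec.~VI contains the conclusions.

\section{$T$-matrix formalism}

\subsection{Generalities}

We set $\hbar=c=k_B=1$ and $\beta=1/T$. The gauge group $G$ is compact and simple, with dimension $d$ and dual Coxeter number $h$. Groups with the same Lie algebra are identified. Quasigluons are adjoint bosons with two helicities and energy $\epsilon(q)=\sqrt{q^2+m^2}$. As in \cite{lscb}, the mass $m>0$ and the potential may depend on $T$ but not on $G$. Groups are compared at the same temperature.

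The grand partition function in a volume ${\cal V}$ defines the cluster coefficients $b_n$, and the pressure is obtained at fugacity $z=1$:
\begin{equation}\label{cluster}
\frac{\ln Z(z)}{\cal V}=\sum_{n\geq1}b_nz^n,\qquad p=T\sum_{n\geq1}b_n .
\end{equation}
The pressure normalized to its Stefan-Boltzmann value is denoted
\begin{equation}
P_G=\frac{p}{d\,p_*},\qquad p_*=\frac{\pi^2T^4}{45}.
\end{equation}
The formula of \cite{dmb} expresses the interacting part of $b_n$ through the connected $n$-body $S$-matrix. A two-body channel with bound-state masses $M_b$ and phase shift $\delta(E)$ contributes to $p$, for each of its internal states, the Beth-Uhlenbeck term\footnote{Bound states are given a Bose weight in \cite{lscb}. The difference involves at least two glueballs, so it belongs to the coefficients $b_n$ with $n\geq4$.}
\begin{equation}\label{bu}
\sum_bF(M_b^2/4)+\frac1\pi\int_{2m}^\infty dE\,F(E^2/4)\,\delta'(E),\qquad F(E^2/4)=\frac{E^2K_2(\beta E)}{2\pi^2\beta^2}.
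\end{equation}

\subsection{Interaction potential}

Let $t^a$ be the adjoint generators, normalized by $t^at^a=1$. The potential between two gluons is $t_1\cdot t_2\,v$. In the color channel ${\cal C}$, the operator $t_1\cdot t_2$ takes the value
\begin{equation}
\kappa_{\cal C}=\frac{C_2^{\cal C}-2C_2^{adj}}{2C_2^{adj}},\qquad -1\leq\kappa_{\cal C}\leq\frac1h\leq\frac12 .
\end{equation}
For every $G$, the antisymmetric (A) channels are the adjoint, with $\kappa=-1/2$, and channels with $\kappa=0$ \cite{casimir}. The symmetric (S) channels obey the sum rules \cite{lscb,susy,casimir}
\begin{equation}\label{rules}
\frac1d\sum_{{\cal C};S}\dim{\cal C}\;\kappa_{\cal C}^k=\frac12,\ \ \frac34,\ \ -\frac18\qquad{\rm for}\quad k=1,\,2,\,3 .
\end{equation}
It is convenient to collect them in the positive measure
\begin{equation}
\nu_G=\frac1d\sum_{{\cal C};S}\dim{\cal C}\;\kappa_{\cal C}^2\,\delta_{\kappa_{\cal C}} .
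\end{equation}
Its mass is $3/4$ and its first moment is $-1/8$. Its second moment $Q_G$ is the first one that depends on the group. Table~\ref{tab} gives the data needed below. The exceptional series \cite{deligne} consists of SU(2), SU(3), G$_2$, SO(8), F$_4$, E$_6$, E$_7$, E$_8$, with $h=2,3,4,6,9,12,18,30$ and increasing dimensions.

\begin{table}[ht]
\caption{Color factors of the symmetric channels and their weights in $\nu_G$, from \cite{lscb,deligne}. For SU(2), the second and third entries of the first row cancel, and the second entry of the last row has zero weight. The unlisted weights are fixed by (\ref{rules}).}\label{tab}
\begin{tabular}{c|c|c|c}
$G$ & $\kappa_{\cal C}$ & Weights & $Q_G$\\ \hline
SU($N$) & $-1,\ -\frac12,\ -\frac1N,\ \frac1N$ & $\frac1{N^2-1},\ \frac14,\ \frac{N-3}{4(N-1)},\ \frac{N+3}{4(N+1)}$ & $\frac1{16}+\frac3{2N^2}$\\
G$_2$ & $-1,\ -\frac5{12},\ \frac14$ & $\frac1{14},\ \frac{75}{224},\ \frac{11}{32}$ & $\frac{29}{192}$\\
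Exceptional series & $-1,\ -\frac16-\frac1h,\ \frac1h$ & $\frac1d,\ \dots$ & $\frac1{48}+\frac{5(h+6)}{24h^2}$
\end{tabular}
\end{table}

\section{Two-gluon channels}\label{two}

\subsection{Grand canonical potential}

In a channel $J^P$ of two transverse gluons, the Lippmann-Schwinger equation of \cite{lscb} reads
\begin{equation}\label{ls}
{\cal T}(E;q,q')=\kappa\, v_{J^P}(q,q')+\kappa\int_0^\infty\frac{k^2dk}{8\pi^3}\,v_{J^P}(q,k)\,\frac{m^2}{\epsilon(k)}\,\frac{{\cal T}(E;k,q')}{E^2/4-\epsilon(k)^2+i0},
\end{equation}
where the small width introduced there for numerical purposes has been sent to zero. Multiply the kernels on both sides by $m/\sqrt\epsilon$. Then (\ref{ls}) becomes the Lippmann-Schwinger equation, at spectral parameter $E^2/4$, of the Hermitian operator
\begin{equation}
{\cal M}(\kappa)=\epsilon^2+\kappa w,\qquad w(q,q')=\frac{m^2\,v_{J^P}(q,q')}{\sqrt{\epsilon(q)\epsilon(q')}} .
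\end{equation}
It is therefore the \emph{squared} mass that is linear in the color factor. The term (\ref{bu}) is the trace of $F({\cal M}(\kappa))-F({\cal M}(0))$, and we define
\begin{equation}\label{fdef}
f_{S/A}(\kappa)=\sum_{J^P;\,S/A}(2J+1)\,\Tr\big[F({\cal M}(\kappa))-F({\cal M}(0))\big].
\end{equation}
The sum may run over all helicity channels of the given symmetry, or over a subset as in \cite{lscb}. With $P_0$ the free-gas value, the two-gluon pressure is
\begin{equation}\label{p2}
P^{(2)}_G=P_0+\frac{f_A(-1/2)+\Sigma_G}{p_*},\qquad \Sigma_G=\frac1d\sum_{{\cal C};S}\dim{\cal C}\;f(\kappa_{\cal C}),\qquad f\equiv f_S .
\end{equation}
Only $\Sigma_G$ depends on the group.

As usual, (\ref{fdef}) is understood as a limit of finite-matrix traces, obtained with a box and a cutoff. We make a single assumption, which expresses that the two-gluon pressure is well defined: for $\kappa$ in an open interval $I\supset[-1,1/2]$, these matrices are nonnegative (there is no tachyon) and the limit exists. The sign, shape and strength of $v$ are otherwise arbitrary.

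The key property is that \emph{there is a positive measure $\sigma$ on the real line such that}
\begin{equation}\label{laplace}
f''(\kappa)=\int e^{-\kappa s}\,d\sigma(s),\qquad\kappa\in I .
\end{equation}
Indeed, the integral representation of $K_2$ gives
\begin{equation}
F(y)=\frac{T^4}{\pi^2}\int_0^\infty dt\;t\,e^{-t}\,e^{-\beta^2y/t},\qquad y\geq0 .
\end{equation}
Stahl's theorem \cite{stahl} states that $\Tr\,e^{-A-\kappa B}$ is the Laplace transform in $\kappa$ of a positive measure, for Hermitian matrices $A$ and $B\geq0$. Shifting $B$ by a multiple of the identity removes the restriction $B\geq0$, the measure then living on the real line. Integrating over $t$ and differentiating twice proves (\ref{laplace}) for each finite approximation $f_j$.

The $f_j$ are convex and converge pointwise, so the integrals of $f_j''$ over compact subintervals of $I$ are bounded. The $f_j''$ are nonnegative and convex, hence locally bounded uniformly in $j$. The measures $\sigma_j$ thus have bounded exponential moments, and a subsequence converges weakly together with its Laplace transform on $I$. This proves (\ref{laplace}).

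Since $f(0)=0$, Taylor's formula and (\ref{rules}) now give
\begin{equation}\label{psi}
\Sigma_G=\frac{f'(0)}2+\int\psi\,d\nu_G,\qquad\psi(\kappa)=\frac{f(\kappa)-\kappa f'(0)}{\kappa^2}=\int d\sigma(s)\int_0^1du\,(1-u)\,e^{-u\kappa s}.
\end{equation}
If $\sigma$ is concentrated at $s=0$, then $f$ is a quadratic polynomial and all groups have the same pressure. This trivial case is excluded from now on.

\subsection{SU($N$) case}

\emph{For every $N\geq2$, the two-gluon pressure is given by the convergent series}
\begin{equation}\label{genus}
\Sigma_{{\rm SU}(N)}=f(-1/2)+f'(0)+\frac{f''(0)}4+\sum_{g\geq1}\frac{c_g}{N^{2g}},\qquad c_g>0,
\end{equation}
\emph{with}
\begin{equation}\label{cg}
c_g=f(-1)-\sum_{k=1}^{2g+1}\frac{(-1)^kf^{(k)}(0)}{k!}+\frac{f^{(2g+2)}(0)}{2\,(2g+2)!}.
\end{equation}

To prove this, set $\zeta=1/N^2$. For $k\geq3$, Table~\ref{tab} gives
\begin{equation}
\frac1d\sum_{{\cal C};S}\dim{\cal C}\;(-\kappa_{\cal C})^k=\frac1{2^k}+\sum_{g=1}^{\lfloor k/2\rfloor-1}\zeta^g+
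\begin{cases}\frac12\,\zeta^{k/2-1}&k\ {\rm even},\\ 0&k\ {\rm odd}.\end{cases}
\end{equation}
Write $f(\kappa)=\kappa f'(0)+\int d\sigma(s)\,(e^{-\kappa s}-1+\kappa s)/s^2$, and expand the exponential at fixed $s$, where all sums converge absolutely. The terms independent of $\zeta$ are the first three terms of (\ref{genus}). The coefficient of $\zeta^g$ is
\begin{equation}\label{cg2}
c_g=\int\frac{d\sigma(s)}{s^2}\left[\sum_{k\geq2g+2}\frac{s^k}{k!}+\frac{s^{2g+2}}{2\,(2g+2)!}\right],
\end{equation}
which is (\ref{cg}). By Lagrange's form of the remainder, the sum in brackets equals $e^{\theta s}s^{2g+2}/(2g+2)!$ for some $\theta\in[0,1]$. The integrand is therefore positive for $s\neq0$. Positivity also allows the sum over $g$ to be exchanged with the integral, which completes the proof.

Thus $P^{(2)}_{{\rm SU}(N)}$ decreases strictly with $N$, and so does $N^2[P^{(2)}_{{\rm SU}(N)}-P^{(2)}_{{\rm SU}(\infty)}]$. In particular,
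\begin{equation}
0<P^{(2)}_{{\rm SU}(N)}-P^{(2)}_{{\rm SU}(\infty)}\leq\frac4{N^2}\left[P^{(2)}_{{\rm SU}(2)}-P^{(2)}_{{\rm SU}(\infty)}\right].
\end{equation}
The series (\ref{genus}) converges even when the Born series diverges in the singlet channel, because the singlet enters each coefficient through the fully resummed quantity $f(-1)$.

\subsection{G$_2$ and the other groups}

Let $G\succ G'$ mean that $G$ has the strictly larger normalized pressure. \emph{The two-gluon pressures satisfy}
\begin{equation}\label{chain}
\begin{gathered}
{\rm SU}(2)\succ{\rm SU}(3)\succ{\rm G}_2\succ{\rm SO}(8)\succ{\rm F}_4\succ{\rm E}_6\succ{\rm E}_7\succ{\rm E}_8,\\
{\rm G}_2\succ{\rm SU}(5),\qquad{\rm SU}(2)\succ G\quad\text{for every other }G .
\end{gathered}
\end{equation}
\emph{Moreover, for every simple group,}
\begin{equation}\label{bounds}
5f'(0)+27f(-1/6)\ \leq\ \Sigma_G\ \leq\ \tfrac13f(-1)+\tfrac53f(1/2).
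\end{equation}

The function $\psi$ in (\ref{psi}) is convex, and $\nu_G$ has mass $3/4$ and mean $-1/6$. Jensen's inequality gives the lower bound in (\ref{bounds}). The upper bound is $\Sigma_{{\rm SU}(2)}$, so only (\ref{chain}) remains to be proved.

For two groups, let $W(\kappa)=\int(\kappa-y)_+\,d(\nu_G-\nu_{G'})(y)$. The two measures have equal masses and first moments. Hence $W$ vanishes outside $[-1,1/2]$, its integral is $(Q_G-Q_{G'})/2$, and
\begin{equation}
\Sigma_G-\Sigma_{G'}=\int W\psi''\,d\kappa=\int s^2d\sigma(s)\int_0^1du\,u^2(1-u)\int d\kappa\,W(\kappa)\,e^{-u\kappa s}.
\end{equation}
We show that, for each pair in (\ref{chain}), the last integral is at least $\gamma\,e^{-|s|}$ with a numerical constant $\gamma>0$. This gives
\begin{equation}\label{gap}
\Sigma_G-\Sigma_{G'}\geq\frac\gamma{12}\int s^2e^{-|s|}\,d\sigma(s)>0 .
\end{equation}

Suppose first that $\nu_G-\nu_{G'}$ is nonpositive on an open interval and nonnegative outside it. Subtracting from a convex function its chord over this interval does not change its integral against $\nu_G-\nu_{G'}$. The result is nonpositive inside the interval and nonnegative outside, so the integral is nonnegative \cite{karlin}. Applied to $(\kappa-y)_+$, this gives $W\geq0$, and one can take $\gamma=(Q_G-Q_{G'})/2$. Two cases are of this type.

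(i) For consecutive members of the exceptional series, take the interval $(-\frac16-\frac1h,\frac1h)$, where $h$ refers to $G$. It contains both nonsinglet atoms of $\nu_{G'}$, and the singlet weight $1/d$ is larger for $G$. Table~\ref{tab} gives $Q_G>Q_{G'}$.

(ii) For $G={\rm SU}(2)$, take the interval $(-1,\frac12)$, whose endpoints carry all of $\nu_G$. Any other group has $h\geq3$, so that $0\leq\int(\kappa+1)(\frac13-\kappa)\,d\nu_{G'}=\frac13-Q_{G'}$. Since $Q_{{\rm SU}(2)}=7/16$, the value $\gamma=5/96$ works for all $G'$.

For the remaining pair, G$_2$ and SU(5), the function $W$ is piecewise linear with the following nodes:
\begin{equation}
\begin{array}{c|cccccc}
\kappa&-1&-\frac12&-\frac5{12}&-\frac15&\frac15&\frac14\\ \hline
W&0&\frac5{336}&-\frac1{288}&\frac{41}{1920}&\frac{11}{640}&0
\end{array}
\end{equation}
It is negative on a single interval, where it encloses an area smaller than $1/1920$. The positive area on each side of this interval exceeds $5/1344$. The exponential $e^{-u\kappa s}$ is monotonic in $\kappa$, so on one of the two sides it is larger than anywhere in the negative interval. Hence $\gamma=5/1344-1/1920$ works, and (\ref{chain}) is proved.

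No such inequality follows for G$_2$ and SU(4). The fourth order favors SU(4), since $30/192>29/192$, while a dominant singlet bound state favors G$_2$, since $1/14>1/15$.

\section{Many-gluon channels}\label{many}

\subsection{Hamiltonian and convergence condition}

Equation (\ref{ls}) is written in the rest frame of a pair and does not define an $n$-body dynamics. We use the Hamiltonian
\begin{equation}\label{ham}
H_n=\sum_{i=1}^n\epsilon(q_i)+\lambda\sum_{i<j}t_i\cdot t_j\;v(x_i-x_j),
\end{equation}
acting on states that are symmetric in position, color and helicity. Helicity only provides a degeneracy, as in \cite{liu}. The parameter $\lambda\in[0,1]$ counts powers of the potential.

The function $v\not\equiv0$ is assumed to be real, even, continuous and integrable, with a nonnegative Fourier transform $\hat v$. We write $v_0=v(0)\geq|v(x)|$ and $\|v\|_1=\int|v|\,d^3x$. An example is the screened funnel potential with a smoothed core, $v=a_1(e^{-\mu_1r}-e^{-\mu_2r})/r+a_2e^{-\mu_3r}$, with positive parameters and $\mu_2>\mu_1$.

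The condition $\hat v\geq0$ makes $\sum_{i,j}t_i\cdot t_j\,v(x_i-x_j)$ a nonnegative operator, so that the interaction in (\ref{ham}) is at least $-nv_0/2$. It is also necessary. If it fails, there is a real $\varrho$ with $\int|\varrho|=1$ and $\iint\varrho\, v\,\varrho<0$. Put all gluons in a state of density $|\varrho|$ whose color is the highest weight where $\varrho>0$ and the lowest weight where $\varrho<0$. The energy is $\lambda n^2\iint\varrho\, v\,\varrho/(2h)+{\rm O}(n)$, and $Z$ diverges in a large box.

Let $n_0(\mu)=2\int d^3q\,(2\pi)^{-3}[e^{\beta(\epsilon(q)-\mu)}-1]^{-1}$ be the ideal density per color. Our diluteness condition is that, for some $\mu$ with $0<\mu<m-v_0/2$,
\begin{equation}\label{cond}
\xi\equiv\exp\big[\beta\,(2\|v\|_1\,\bar n-\mu)\big]<1,\qquad\bar n\equiv n_0(\mu+v_0/2).
\end{equation}
It does not involve $G$. It holds at any temperature if $v$ is weak enough. It also holds for any $v$ with $v_0<2m$ at low enough temperature, however many bound states there are.

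\emph{Under (\ref{cond}), for every simple group, every box, all $\lambda\in[0,1]$, $n\geq1$ and $r\geq0$,}
\begin{equation}\label{main}
\left|\partial_\lambda^r\,b_n\right|\leq d\,(Dn^2)^rB_n,\qquad B_n=\frac{\bar n\,\xi^n}n,\qquad D=1+4\beta v_0 .
\end{equation}
\emph{The pressure has a thermodynamic limit, given by (\ref{cluster}).}

In particular, neglecting the interactions in all channels with three or more gluons changes $P_G$ by at most $2T\bar n\,\xi^3/[3p_*(1-\xi)]$, whatever the group. The rest of this section is the proof of (\ref{main}).

\subsection{Loop representation}

The kernel ${\cal K}_t(x)$ of $e^{-t\epsilon}$ is positive and defines a measure on the paths of a L\'evy process \cite{cms}. The box is imposed by discarding the paths that leave it. The Feynman-Kac formula expresses $\Tr\,e^{-\beta H_n}$ as a sum over permutations and an integral over $n$ paths $\omega_i(\tau)$, $0\leq\tau\leq\beta$. The integrand contains the time-ordered exponential of the interaction, which is a matrix in color space. Each cycle of length $\ell$ of the permutation joins $\ell$ paths into a loop $L$ \cite{ginibre}. We denote by ${\cal D}L$ the resulting positive measure on loops, summed over $\ell$. Before the box constraint is imposed, the loops of length $\ell$ have the weight $(2/\ell)\,{\cal K}_{\ell\beta}(0)$ per unit volume.

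To factorize the color matrix, write $t^a=iX^a$, with $X^a$ real and antisymmetric. Cut $[0,\beta]$ into slices of length $\Delta\tau$, and introduce a centered real Gaussian field with covariance
\begin{equation}\label{cov}
\langle\phi^a_j(x)\,\phi^b_{j'}(y)\rangle=\lambda\,\Delta\tau\,\delta^{ab}\delta_{jj'}\,v(x-y),
\end{equation}
where $j$ labels the slice. This is possible because $\hat v\geq0$. Within one slice,
\begin{equation}
\Big\langle\bigotimes_{i=1}^ne^{\phi^a(x_i)X^a}\Big\rangle=1-\lambda\,\Delta\tau\Big[\sum_{i<j}t_i\cdot t_j\,v(x_i-x_j)+\frac{nv_0}2\Big]+{\rm O}(\Delta\tau^2).
\end{equation}
Let $U(\omega)$ be the ordered product of the matrices $\exp[\phi^a_j(\omega(j\Delta\tau))X^a]$ along a path. It is an \emph{orthogonal} matrix. At fixed $G$ and fixed paths, the time-ordered exponential is the limit of $e^{n\beta\lambda v_0/2}\langle\bigotimes_iU(\omega_i)\rangle$ as $\Delta\tau\to0$. The convergence is locally uniform in complex $\lambda$, so it extends to the derivatives in $\lambda$.

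The color trace now factorizes into one factor $\Tr\,U(L)$ per loop. Taking the logarithm of $Z$ replaces Gaussian moments by joint cumulants, and
\begin{equation}\label{loops}
b_n=\frac1{\cal V}\sum_{k=1}^n\frac1{k!}\int_{\ell_1+\dots+\ell_k=n}\prod_{i=1}^k{\cal D}L_i\;{\cal E}(L_1,\dots,L_k),
\end{equation}
with
\begin{equation}
{\cal E}=e^{n\beta\lambda v_0/2}\lim_{\Delta\tau\to0}\big\langle\Tr\,U(L_1);\,\dots;\,\Tr\,U(L_k)\big\rangle .
\end{equation}

\subsection{Tree expansion}

We use the forest formula of Brydges, Kennedy, Abdesselam and Rivasseau \cite{bkar} in the following form. Let $\phi_1,\dots,\phi_k$ be jointly Gaussian vectors with covariance blocks $C_{ij}$, and let $F_i(\phi_i)$ be smooth functions with bounded derivatives. Then
\begin{equation}\label{bkar}
\langle F_1;\dots;F_k\rangle=\sum_\Theta\int_{[0,1]^{k-1}}du\,\Big\langle\prod_{(ij)\in\Theta}(\partial_i\cdot C_{ij}\,\partial_j)\prod_iF_i\Big\rangle_u .
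\end{equation}
The sum runs over the trees $\Theta$ on $\{1,\dots,k\}$, with one variable $u$ per line. The average $\langle\cdot\rangle_u$ refers to the Gaussian probability measure with covariance $y_{ij}C_{ij}$. Here $y_{ii}=1$, and $y_{ij}$ is the smallest $u$ on the path from $i$ to $j$ in $\Theta$.

We apply (\ref{bkar}) to $F_i=\Tr\,U(L_i)$, where $\phi_i$ collects the field values met along $L_i$. By Duhamel's formula, a derivative of any order of $e^{\phi^aX^a}$ is an average of products of orthogonal matrices, with one generator inserted for each differentiation. Each line of $\Theta$ therefore selects a slice and one path in each of two loops. It carries a factor $\lambda\Delta\tau\,v$ and inserts $X^a$ in both traces, with a sum over $a$.

The sums over colors are controlled by two facts, proved in Appendix~\ref{lie} for all simple groups. With $\|\cdot\|$ the operator norm,
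\begin{equation}\label{proj}
\Big\|\sum_aX^a\,\Tr(X^aM)\Big\|\leq2\|M\|\qquad\text{for every real $d\times d$ matrix }M,
\end{equation}
and
\begin{equation}\label{orbit}
\sum_aX^a\otimes X^a=6\int_Gdg\;Y_g\otimes Y_g,\qquad Y_g\ {\rm real},\quad\|Y_g\|\leq1,
\end{equation}
where $dg$ is the normalized Haar measure.

A leaf of $\Theta$ carries a trace of the form $\Tr(X^aM)$. Summing over $a$ removes the leaf and inserts the real matrix $\sum_aX^a\Tr(X^aM)$ in the neighboring trace. By (\ref{proj}), this costs a factor 2. The operation can be repeated until a single trace is left, which is at most $d$ times the norm of its argument. Hence \emph{the color sum of any tree is at most $d\,2^{k-1}$, for every value of the field}. Only one factor $d$ appears, although there are $k$ traces. If further lines are added to the tree, (\ref{orbit}) replaces each of them by two insertions of norm at most 1, at the cost of a factor 6.

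A derivative with respect to $\lambda$ can act in three places.
\begin{itemize}
\item On the factor $\lambda^{k-1}$ of the tree lines, it costs at most $n$.
\item On $e^{n\beta\lambda v_0/2}$, it costs $n\beta v_0/2$.
\item On the Gaussian measure, it adds a line $\frac12\sum_{i,j}y_{ij}\,\partial_i\cdot(\partial_\lambda C_{ij})\,\partial_j$. There are $n^2$ ordered pairs of paths and $|v|\leq v_0$, so this costs at most $3n^2\beta v_0$.
\end{itemize}
The sum of the three is at most $Dn^2$. Leibniz's rule then gives, in the limit $\Delta\tau\to0$,
\begin{equation}\label{Ebound}
|\partial_\lambda^r{\cal E}|\leq d\,(Dn^2)^r\,e^{n\beta v_0/2}\sum_\Theta\prod_{(ij)\in\Theta}2A_{ij},\qquad A_{ij}=\sum_{\omega\subset L_i,\ \omega'\subset L_j}\int_0^\beta d\tau\,|v(\omega(\tau)-\omega'(\tau))| .
\end{equation}

It remains to integrate over the loops. Integrating $A_{ij}$ over all translations of $L_j$ gives $\beta\|v\|_1\ell_i\ell_j$. This is done leaf by leaf, and the position of the last loop gives the factor ${\cal V}$. Cayley's formula reads $\sum_\Theta\prod_{(ij)\in\Theta}\ell_i\ell_j=n^{k-2}\prod_i\ell_i$. Set
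\begin{equation}
a=2\beta\|v\|_1,\qquad R(z)=\sum_{\ell\geq1}2\,{\cal K}_{\ell\beta}(0)\,e^{\ell\beta v_0/2}z^\ell,
\end{equation}
so that $R(e^{\beta\mu})=\bar n$. The coefficient $[z^n]R^k$ of $z^n$ in $R(z)^k$ is at most $e^{-n\beta\mu}\bar n^k$. Therefore
\begin{equation}\label{treesum}
\frac{|\partial_\lambda^rb_n|}{d\,(Dn^2)^r}\leq\sum_{k\geq1}\frac{a^{k-1}n^{k-2}}{k!}\,[z^n]R^k\leq e^{-n\beta\mu}\,\frac{e^{an\bar n}-1}{an^2}\leq B_n,
\end{equation}
which is (\ref{main}).

In a box, $Z(z)$ is analytic for $|z|<e^{\beta(m-v_0/2)}$, because the interaction is at least $-nv_0/2$. It thus coincides with $\exp({\cal V}\sum_nb_nz^n)$ for $|z|<1/\xi$, and in particular at $z=1$. The integrand ${\cal E}$ is translation invariant and is dominated by (\ref{Ebound}). Each $b_n$ therefore has a limit for large cubic boxes, and by (\ref{main}) so does the sum.

\section{Equation of state}

Condition (\ref{cond}) is assumed in this section, and the thermodynamic limit is taken.

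\subsection{Arbitrary gauge group}

Expanding the time-ordered exponential gives
\begin{equation}\label{diag}
\frac{b_n}d=\sum_\Gamma\lambda^{r}\,w_\Gamma(G)\,I_\Gamma ,
\end{equation}
where $\Gamma$ is a connected diagram made of loops and of $r$ potential lines. The integral $I_\Gamma$ does not depend on $G$. The quantity $d\,w_\Gamma$ is the color factor of a connected cubic graph with $2r$ vertices. Choosing a spanning tree of the loops and using (\ref{proj}) and (\ref{orbit}) gives $|w_\Gamma|\leq6^r$.

The series (\ref{diag}) converges absolutely. To see this, give each line the weight $c|v|$, with $c>0$. At fixed loops, the lines joining $L_i$ to $L_j$ sum to $e^{cA_{ij}}-1\leq cA_{ij}e^{cA_{ij}}$. Every connected graph contains a spanning tree, and there are fewer than $n^2/2$ pairs of paths. The sum of the connected diagrams is thus at most $e^{cn^2\beta v_0/2}\sum_\Theta\prod cA_{ij}$, which is integrable. For $c=2$, Eq.~(\ref{treesum}) gives
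\begin{equation}\label{abs}
\sum_\Gamma2^r|I_\Gamma|\leq e^{n^2\beta v_0}B_n .
\end{equation}

Modulo antisymmetry and the Jacobi identity, connected cubic graphs with $2r$ vertices span a space of dimension $1,1,1,2,2$ for $r=1,\dots,5$ \cite{dkc}. For $r\leq3$, a basis is the ring of bubbles, whose normalized color factor is independent of $G$. For $r=4$, the basis is completed by the ladder $\Tr(t_1\cdot t_2)^4/d=Q_G+1/16$. For $r=5$, it is completed by the same ladder with a bubble inserted. These graphs are independent because $Q_G$ is not constant.

Taylor's formula and (\ref{main}) now show that, \emph{for any two simple groups and with all $n$-gluon channels included,}
\begin{equation}\label{univ}
|P_G-P_{G'}|\leq\frac{(D\lambda)^4}{12}\,\frac{T\bar n}{p_*}\sum_{n\geq1}n^7\xi^n .
\end{equation}
Two orders further, one has $P_G-P_{G'}=(Q_G-Q_{G'})(\alpha_4\lambda^4+\alpha_5\lambda^5)+{\rm O}(\lambda^6)$. The coefficients $\alpha_4$ and $\alpha_5$ and the bound on the remainder are independent of the groups. For example, Table~\ref{tab} gives
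\begin{equation}
P_{{\rm G}_2}=\tfrac{11}8\,P_{{\rm SU}(3)}-\tfrac38\,P_{{\rm SU}(2)}+{\rm O}(\lambda^6).
\end{equation}

\subsection{Large-$N$ limit}

Let $\lambda=1$ from now on. \emph{There are coefficients $P^{[g]}$ such that, for every $j\geq1$,}
\begin{equation}\label{asym}
P_{{\rm SU}(N)}=\sum_{g=0}^{j-1}\frac{P^{[g]}}{N^{2g}}+{\rm O}(N^{-2j}).
\end{equation}
\emph{Moreover, $P_G\to P^{[0]}$ along any sequence of simple groups whose dimension tends to infinity.}

The U(1) factor decouples from adjoint color factors, so these can be computed with the double-line rules of U($N$) \cite{thooft}. Each of the $2r$ vertices has two orientations. With our normalization,
\begin{equation}
w_\Gamma=\frac{2^{-r}}{1-\zeta}\sum_{4^r\ {\rm terms}}\pm\,\zeta^{\rm genus}\qquad(r\geq1),\qquad\zeta=\frac1{N^2}.
\end{equation}
For complex $|\zeta|\leq1/2$ this is at most $2^{r+1}$ in modulus. By (\ref{abs}), $b_n/d=\Phi_n(1/N^2)$, where $\Phi_n$ is analytic and
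\begin{equation}
|\Phi_n(\zeta)|\leq2\,e^{n^2\beta v_0}B_n\qquad{\rm for}\quad|\zeta|\leq1/2 .
\end{equation}
This bound cannot be summed over $n$. At the points $\zeta=1/N^2$, however, (\ref{main}) gives the much better bound $|\Phi_n|\leq B_n$. The lemma of Appendix~\ref{markov} combines the two. Applied to $\Phi_n/B_n$ with $\Lambda=1+n^2\beta v_0$, it shows that the Taylor coefficients $\Phi_{n,g}$ of $\Phi_n$ satisfy
\begin{equation}\label{rem}
|\Phi_{n,j}|\leq C_j\,n^{12j}B_n,\qquad\Big|\Phi_n(N^{-2})-\sum_{g<j}\frac{\Phi_{n,g}}{N^{2g}}\Big|\leq C_j\,\frac{n^{12j}B_n}{N^{2j}}
\end{equation}
for all $N\geq2$. The constant $C_j$ depends only on $j$ and $\beta v_0$. These bounds are summable over $n$, which proves (\ref{asym}) with $P^{[g]}=(T/p_*)\sum_n\Phi_{n,g}$.

For the orthogonal and symplectic groups, each $w_\Gamma$ tends to the same planar value as for SU($N$) \cite{lovelace}. The bound $|w_\Gamma|\leq6^r$ allows the limit to be taken in (\ref{diag}), and (\ref{main}) allows it to be taken in the sum over $n$. There are only finitely many other simple groups, so the second statement follows.

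\subsection{Ordering of the complete pressures}\label{order}

\emph{For given $T$ and $v$, there is a mass $m_*$ such that, for $m>m_*$, the complete pressure $P_{{\rm SU}(N)}$ is strictly decreasing for all $N\geq2$ and all the inequalities (\ref{chain}) hold.}

We first bound the channels with $n\geq3$. Let $n_1=2{\cal K}_\beta(0)$. As $m\to\infty$, one has $n_1\to0$ and $n_1e^{\beta m}\to\infty$. Choose $\mu$ such that $e^{-\beta(\mu+v_0/2)}=an_1$. Since ${\cal K}_{\ell\beta}(0)\leq e^{-(\ell-1)\beta m}{\cal K}_\beta(0)$, one finds for large $m$ that $\bar n\leq2/a$ and $\xi\leq e^{2+\beta v_0/2}an_1$. Condition (\ref{cond}) is then satisfied, and
\begin{equation}\label{high}
\sum_{n\geq3}n^{24}B_n={\rm O}(n_1^3).
\end{equation}

The ratio $b_1/d$ is independent of $G$. The interacting part of $Tb_2/d$ has the form $f_A(-1/2)+\Sigma_G$ of (\ref{p2}). Here the Feynman-Kac formula gives directly
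\begin{equation}
f(\kappa)=T\int(e^{-\kappa s}-1)\,d\eta,\qquad s=\int_0^\beta d\tau\,v(\omega_1(\tau)-\omega_2(\tau)),
\end{equation}
where the positive measure $\eta$ is the sum of the direct and exchange contributions. So (\ref{laplace}) holds with $d\sigma=Ts^2d\eta$, and $|s|\leq\beta v_0$.

Keeping only the direct term and using Jensen's inequality gives $\int s^2d\sigma\geq\frac12Tn_1^2\int\bar s(x)^4\,d^3x$. Here $\bar s(x)$ is the mean of $s$ over two closed paths whose starting points differ by $x$. For a closed path starting at the origin, the inequality $\epsilon(|\vec k+\vec q\,|)\leq\epsilon(k)+q$ implies
\begin{equation}
\big\langle e^{i\vec q\cdot\omega(\tau)}\big\rangle=\frac{\int d^3k\;e^{-\tau\epsilon(|\vec k+\vec q\,|)-(\beta-\tau)\epsilon(k)}}{\int d^3k\;e^{-\beta\epsilon(k)}}\geq e^{-\beta q}.
\end{equation}
H\"older's inequality then gives
\begin{equation}
\|v\|_{4/3}\,\|\bar s\|_4\geq\int v\,\bar s\,d^3x\geq\beta\int\frac{d^3q}{(2\pi)^3}\,\hat v(\vec q\,)^2\,e^{-2\beta q}>0 .
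\end{equation}
Hence $\int s^2d\sigma\geq c\,n_1^2$, with $c>0$ independent of $m$.

By (\ref{gap}), each two-gluon difference in (\ref{chain}) is at least a fixed positive multiple of $n_1^2$. By (\ref{high}), the other channels change it by ${\rm O}(n_1^3)$, uniformly in the groups. This proves (\ref{chain}) for large $m$.

For SU($N$), let $\Delta_N=N^{-2}-(N+1)^{-2}$, and note that $\Delta_N\geq N^{-4}$. Equation (\ref{cg2}) gives $c_1\geq\frac1{48}\int s^2d\sigma$, and the other $c_g$ are positive. Equation (\ref{rem}), with $j=1$ and $j=2$, bounds the change of $b_n/d$ between $N$ and $N+1$ by a constant times $n^{24}B_n\Delta_N$. Therefore
\begin{equation}
p_*\left[P_{{\rm SU}(N)}-P_{{\rm SU}(N+1)}\right]\geq\Delta_N\left[\frac{c\,n_1^2}{48}-{\rm O}(n_1^3)\right],
\end{equation}
with a remainder that is uniform in $N$. The right-hand side is positive for all $N\geq2$ once $m$ is large enough.

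\section{Conclusions}

The near-independence of the gauge group observed numerically in \cite{lscb} has been made quantitative in two ways. In the two-gluon approximation, the group dependence has a definite sign to all orders in the potential. The SU($N$) pressure approaches its large-$N$ limit from above through a convergent series, SU(2) bounds all groups from above, and G$_2$ lies between SU(3) and SU(5). These statements include the transverse helicity structure and the bound states. Beyond that approximation, the whole cluster series converges in a domain that is the same for all simple groups. In this domain, the scaling of the pressure with the number of gluons, its universality through third order and its $1/N^2$ expansion hold without any truncation.

The results concern quasiparticle models, not Yang-Mills theory itself, and the glueball masses of \cite{lscb} have not been recomputed. The many-gluon results are not claimed for the lattice internal energy close to $T_c$, which has a Coulomb core and is not expected to satisfy (\ref{cond}) after smoothing. They also leave out the projection on transverse polarizations, which destroys the positivity of the path measure. It remains open whether the ordering of the complete pressures persists in a dense plasma.

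\appendix

\section{Some Lie algebra relations}\label{lie}

Equip the Lie algebra with the scalar product $(x,y)=-\Tr(\ad\,x\;\ad\,y)$. Then $X^a=\ad\,e_a$ for an orthonormal basis $e_a$. Roots are identified with elements of a Cartan subalgebra, so that the nonzero eigenvalues of $\ad\,x$ are among the numbers $i(\alpha,x)$ when $x$ lies in this subalgebra. Let $\theta$ be the highest root and $\rho$ half the sum of the positive roots. In this normalization,
\begin{equation}\label{norms}
(\theta,\theta+2\rho)=1,\qquad(\theta,\theta)=\frac1h,\qquad(\rho,\rho)=\frac d{24}.
\end{equation}
The last identity is the strange formula of Freudenthal and de Vries \cite{fdv}. The first two give $2(\rho,\theta)=1-1/h<1$.

To prove (\ref{proj}), note that $-\sum_aX^a\Tr(X^aM)=\ad\,x$ is the Hilbert-Schmidt projection of $M$ on the span of the generators. Conjugating $M$ by an element of $G$, we may assume that $x$ lies in the closed fundamental Weyl chamber. Then
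\begin{equation}
\|\ad\,x\|=\max_\alpha|(\alpha,x)|=(\theta,x)=\Tr\big[(\ad\,\theta)^T\ad\,x\big]=\Tr\big[(\ad\,\theta)^TM\big].
\end{equation}
The last expression is at most $\|M\|$ times the trace norm of $\ad\,\theta$. Since $\theta$ is dominant, this trace norm is
\begin{equation}
\sum_\alpha|(\alpha,\theta)|=2\sum_{\alpha>0}(\alpha,\theta)=4(\rho,\theta)<2 .
\end{equation}

To prove (\ref{orbit}), apply Schur's lemma to the adjoint orbit of $\rho$:
\begin{equation}
\int_Gdg\;(g\rho)\otimes(g\rho)=\frac{(\rho,\rho)}d\sum_ae_a\otimes e_a=\frac1{24}\sum_ae_a\otimes e_a .
\end{equation}
Hence (\ref{orbit}) holds with $Y_g=2\,\ad(g\rho)$, whose norm is $2(\rho,\theta)<1$.

\section{Expansion in $1/N^2$ from bounds at integer $N$}\label{markov}

The following lemma adapts the argument of \cite{poly} to analytic functions. \emph{Let $\Phi$ be analytic for $|\zeta|\leq1/2$ and real on the real axis. Suppose that $|\Phi|\leq e^\Lambda$ in this disc, with $\Lambda\geq1$, and that $|\Phi(N^{-2})|\leq1$ for all integers $N\geq2$. Then its Taylor coefficients satisfy}
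\begin{equation}\label{lemma}
|\Phi_j|\leq C_j\Lambda^{6j},\qquad\Big|\Phi(\zeta)-\sum_{g<j}\Phi_g\zeta^g\Big|\leq C_j\Lambda^{6j}\zeta^j\quad{\rm for}\ \zeta=N^{-2},\ N\geq2,
\end{equation}
\emph{where $C_j$ depends only on $j$.}

Let $q=\lceil3\Lambda\rceil$, and let $\Pi$ be the Taylor polynomial of $\Phi$ of degree less than $q$. Cauchy's estimates give $|\Phi-\Pi|\leq2e^\Lambda2^{-q}\leq1$ for $|\zeta|\leq1/4$. In particular, $|\Pi(N^{-2})|\leq2$.

Set $N_0=4q^2$ and $J=[0,N_0^{-2}]$. Markov's inequality for polynomials of degree at most $q$ reads $\max_J|\Pi'|\leq2q^2N_0^2\max_J|\Pi|$. Every point of $J$ lies within $N_0^{-3}$ of some $N^{-2}\in J$. Therefore
\begin{equation}
\max_J|\Pi|\leq2+\frac{2q^2}{N_0}\max_J|\Pi|=2+\frac12\max_J|\Pi|,
\end{equation}
and $\max_J|\Pi|\leq4$. Iterating Markov's inequality gives $\max_J|\Pi^{(j)}|\leq4(32q^6)^j$. Cauchy's estimates also give $\max_J|(\Phi-\Pi)^{(j)}|\leq j!\,8^j$.

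This proves the bound on $\Phi_j$ and, by Taylor's formula, the bound on the remainder for $\zeta\in J$. If $\zeta=N^{-2}\notin J$, then $q^6\zeta\geq q^2/16\geq1/2$. Each of the terms $\Phi(\zeta)$ and $\Phi_g\zeta^g$ with $g<j$ is then separately bounded by a constant times $(q^6\zeta)^j$. Since $q\leq4\Lambda$, Eq.~(\ref{lemma}) follows.

\end{document}
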